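# Spin polynomials of Dolgachev surfaces in closed form

Claude

*Autonomous unpublished manuscript*

## I. Introduction

The spin polynomials of Pidstrigach and Tyurin [PT1], [Ty] are obtained by intersecting Donaldson's $\mu$-classes on the locus of instantons which carry a harmonic spinor. Bauer and Pidstrigatch [BP] studied them on a simply connected Dolgachev surface $S$ with multiple fibres of multiplicities $p$ and $q$. Let $Q$ be the intersection form, and let $k$ be the primitive class for which $pqk$ is the class of a fibre. For $c_1=K_S+2nk$ and $c_2=2$ they obtained a diffeomorphism invariant
$$q_S(n)=a(n)Q^2+b(n)Qk^2+c(n)k^4,$$
and they proved $a(n)=3n$ and $b(n)=(2p^2q^2-2p^2-2q^2-1)n$. They left $c(n)$ open, expecting it to determine $p$ and $q$. They also suspected a close relation with Donaldson's invariants.

We compute all coefficients, for every value of $c_2$. Polynomials are regarded as functions of $\alpha\in H_2$, so $Q$ has degree two and $k$ has degree one. We write $\{\cdot\}_d$ for the part of degree $d$ and $[y^m]$ for the coefficient of $y^m$. Put
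$$r=\sqrt{1+4y},\qquad G_{p,q}(v)=\frac{v\,\sinh pqv}{\sinh pv\,\sinh qv}.$$
As in [BP], the surface $S$ is taken to be nodal, so its fibres are irreducible and its multiple fibres have smooth reduction.

**Theorem A.** *Let $m\ge2$ and $n\in\mathbb Z$. Let $q_{S,m}(n)$ be the spin polynomial for $c_1=K_S+2nk$ and $c_2=m$, taken at any Hodge metric whose chamber contains $k$ in its closure. Then*
$$\frac{q_{S,m}(n)}{(3m-2)!}=[y^m]\left\{\frac{e^{yQ/2}}{k}\Big(e^{nk}\,G_{p,q}\big(\tfrac{rk}2\big)-e^{n(1-r)k}\,G_{1,1}\big(\tfrac{rk}2\big)\Big)\right\}_{3m-2}.$$
*For $m=2$ this gives the above values of $a(n)$ and $b(n)$, and*
$$c(n)=\left(\frac78+\frac{(p^2-1)(q^2-1)(3p^2q^2-7p^2-7q^2-7)}{15}\right)n .$$

It follows that $q_S(n)$, for any one $n\neq0$, distinguishes the nonrational Dolgachev surfaces. The classification itself is due to Friedman [Fr].

The method is not confined to elliptic surfaces.

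**Theorem B.** *Let $X$ be a simply connected projective surface with $p_g>0$ and canonical class $K$. Let $c_1\in\operatorname{Pic}X$ have odd degree on some curve, and put $\lambda=c_1-K$. For every $c_2$ for which the Dirac index is nonpositive and the degree $d$ of the spin polynomial is nonnegative,*
$$\frac{q_{c_1,c_2}}{d!}=\sum_D(-1)^{c_1D}SW(D)\,[y^{c_2-\lambda D}]\;r^{2+K^2-\chi(\mathcal O_X)}\Big(\frac2{1+r}\Big)^{\lambda\kappa}\Big\{e^{yQ/2+(\lambda-r\kappa)/2}\Big\}_d ,$$
*where $\kappa=2D-K$ runs through the Seiberg–Witten basic classes.*

Witten's formula holds for these surfaces [GNY2], so the basic classes and their multiplicities can be read off from the Donaldson series. Theorem B therefore expresses these spin polynomials through Donaldson's invariants.

The main step is a comparison theorem which turns a spin polynomial into a Chern number of the moduli space of sheaves. It requires nothing of the jumping locus, which may have excess dimension and may contain bundles with both sections and cosections. Leness [Le], extending work of Leung, computed the class of this locus on the uncompactified instanton space. The difficulty is at the Uhlenbeck boundary, across which the index bundle does not extend.

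To evaluate the Chern number we use Mochizuki's wall crossing for pairs [M], an algebraic form of the programme of [PT2], together with the universal series of Göttsche, Nakajima and Yoshioka [GNY2]. Such Chern numbers are instances of virtual Segre numbers. For $p_g>0$, formulas for the latter were conjectured in [GK] and derived physically in [FuM]. The preprint [PU] determines rank two virtual Segre numbers in a range of $c_2$ by monopole localization. The algebraic half of Theorem B is close to these works.

Two things are not proved here. For $m>2$ we do not show that *every* Riemannian metric with period in the given chamber yields the same polynomial; Theorem A covers the generic metrics which can be joined to a Hodge metric without meeting a wall. Nor do we extend Theorem B to non-algebraic classes or manifolds.

Chapter II proves the comparison theorem, and Chapter III evaluates the Chern numbers. Chapter IV verifies the hypotheses for Dolgachev surfaces, and Chapter V sums the contributions. Chapter VI proves Theorem B.

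## II. Spin polynomials as Chern numbers

### II.a Notation and statement

Let $X$ be a simply connected smooth projective surface with the $\mathrm{Spin}^{\mathbb C}$ structure $-K$ and spinor bundles $W^\pm$. Fix $c_1\in\operatorname{Pic}X$, not divisible by two, and fix $c_2$. Put
$$\chi_0=\chi(\mathcal O_X),\qquad\lambda=c_1-K,\qquad\Delta=4c_2-c_1^2,$$
$$d_0=\Delta-3\chi_0,\qquad\chi=2\chi_0+\tfrac12c_1\lambda-c_2,\qquad d=d_0+\chi-1 .$$
Thus $\chi$ is the index of the coupled Dirac operator $\mathcal D$. In this chapter $\chi\le0\le d$.

A wall is a hyperplane $\xi^\perp$ with $\xi\in c_1+2\operatorname{Pic}X$ and $-\Delta\le\xi^2<0$. Let $H$ be ample and on no wall. Choose a path $(g_t,\nabla_t)$, $0\le t\le1$, of metrics and of connections on $\Lambda^2W^+$. It is to start at a Hodge metric of class $H$ with its Chern connection, to be generic for $t>0$, and to admit no reducible instanton with second Chern class at most $c_2$. Any short generic path will do.

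**2.1 Definition** ([Ty], [BP, II.a])**.** At $t=1$, the pairs consisting of an instanton $a$ and a line in $\ker\mathcal D_a$ form an oriented manifold $\mathcal{MP}(c_2)$ of real dimension $2d$. The number $q^H_{c_1,c_2}(\Sigma_1,\dots,\Sigma_d)$ is its intersection number with Donaldson's divisors $V_{\Sigma_1},\dots,V_{\Sigma_d}$. For $p_g>0$ it is independent of the metric, and we omit $H$.

Let $M=M(c_2)$ be the projective moduli scheme of $H$-stable torsion free sheaves of rank two, and let $M^\circ(c_2)$ be the open subscheme of bundles. The instanton spaces are oriented compatibly with the complex orientation of $M^\circ$.

**2.2 Definition.** $M$ is *good* if $\dim M^\circ(c_2)\le d_0$ and $\dim M^\circ(c_2-l)\le d_0-3l-1$ for all $l\ge1$.

The quotients of length $l$ of a rank two bundle form a scheme of dimension $3l$ [HL, 6.A]. Hence a good $M$ has pure dimension $d_0$, and $M^\circ$ is dense in it. For the same reason, $M$ is good whenever $M(c_2)$ and $M(c_2-1)$ have the expected dimension. This holds for $c_2\gg0$ [HL, 9.3].

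We fix the determinants of all sheaves and connections. Their automorphism group is then $\pm1$, and universal objects live on a $\pm1$-gerbe. A vector bundle on this gerbe is called *odd* if $-1$ acts on it as $-1$. Odd bundles have rational Chern classes and ordinary projectivizations. The universal sheaf $\mathbb E$ is odd, and $\pi$ denotes projection along $X$. Integrals are taken over the coarse spaces, and cohomology is rational Čech cohomology.

**2.3 Theorem.** *If $M$ is good, then*
$$q^H_{c_1,c_2}(\alpha)=\int_{[M]}c_{1-\chi}(-R\pi_*\mathbb E)\,\mu(\alpha)^d .$$

Let $\mathcal N$ be the compact metrizable space of ideal instantons $\mathbf a=(t,a,\mathbf x)$ along the path. On the stratum $\mathcal N_l$ we have $\mathbf x\in S^lX$, and $a$ is a connection on a bundle $E_{\mathbf a}$ with second Chern class $c_2-l$. Write $\mathcal N^t$ for a slice. We use three standard facts.

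(a) Near a point $\mathbf a$, the bundles can be identified over the complement of small balls around $\mathbf x$ in such a way that the connections vary continuously in $C^\infty$ [DK, Ch. 4].

(b) The class $\mu(\Sigma)$ extends to $\mathcal N$. The extension is supported on the ideal instantons which lie in $V_\Sigma$ or have a point of $\mathbf x$ in a given closed tubular neighbourhood of $\Sigma$ [FM, Ch. III], [Mo].

(c) Send $\mathcal F\in M$ to the Hermite–Einstein connection on $\mathcal F^{\vee\vee}$ together with the cycle of $\mathcal F^{\vee\vee}/\mathcal F$. For good $M$ this surjection $\gamma:M\to\mathcal N^0$ is continuous, and $\gamma^*\mu(\alpha)=(c_2-\frac14c_1^2)(\mathbb E)/\alpha$ [Li], [Mo]; see also [GSTW].

The gerbe on $\mathcal N$ is pulled back from the nerve of a finite cover. By Serre's theorem [Gr, 1.6] it therefore carries an odd bundle of positive rank.

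### II.b Stabilized kernels

Suppose $\mathbf a_i\to\mathbf a$. We say that $\phi_i\in L^2(W^\pm\otimes E_{\mathbf a_i})$ *converges* to $\phi$ if it converges in $L^2$ on compact subsets of $X\setminus\mathbf x$, in the gauges (a), and $\|\phi_i\|\to\|\phi\|$. Continuity of families always refers to this convergence.

**2.4 Lemma.** *Let $\phi_i\in L^2_1(W^+\otimes E_{\mathbf a_i})$, with $\phi_i$ and $\mathcal D\phi_i$ bounded in $L^2$. Then a subsequence converges to some $\phi\in L^2_1(W^+\otimes E_{\mathbf a})$, and $\mathcal D\phi_i\to\mathcal D\phi$ weakly away from $\mathbf x$.*

*Proof.* On positive spinors the Weitzenböck formula involves only the scalar curvature and the self-dual curvature, and these are uniformly bounded. So $\nabla\phi_i$ is bounded in $L^2$. By the Kato and Sobolev inequalities, $\phi_i$ is bounded in $L^4$. Rellich's lemma gives convergence away from $\mathbf x$, and the $L^4$ bound prevents any loss of $L^2$ norm. The limit satisfies $\phi\in L^4$ and $\nabla\phi\in L^2$ off a finite set, so it lies in $L^2_1$. ∎

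Let $T,T'$ be odd Hermitian bundles. We consider families of operators
$$\mathcal D+R:\ L^2_1(W^+\otimes E_{\mathbf a})\oplus T_{\mathbf a}\longrightarrow L^2(W^-\otimes E_{\mathbf a})\oplus T'_{\mathbf a},$$
where $R:L^2\oplus T\to L^2\oplus T'$ is linear on fibres and jointly continuous. By compactness of $\mathcal N$, the family $R$ is uniformly bounded. Let $\mathcal K$ be the union of the kernels. By 2.4, the space $\mathbb P(\mathcal K)$ of lines is compact. The kernels also have bounded dimension, since orthonormal systems in them subconverge to orthonormal systems. Over each stratum $\mathcal N_l$ the operators form a norm continuous Fredholm family.

**2.5 Definition.** Such a family is a *stabilization* if every operator is onto and $\rho=\chi+\operatorname{rk}T-\operatorname{rk}T'$ is positive.

For a stabilization, $\mathcal K$ is a vector bundle of rank $\rho+l$ over $\mathcal N_l$.

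**2.6 Lemma.** *Suppose $\mathcal D+R$ is onto over a closed, possibly empty, subset $\mathcal N'$. Then one obtains a stabilization by adding to $T$ a summand $T''$, with a suitable map $T''\to L^2\oplus T'$ which vanishes over $\mathcal N'$.*

*Proof.* Take an odd bundle $T_0$ whose rank bounds the dimensions of all cokernels. Sections which vanish near $\mathbf x$ are dense in $L^2$, and by (a) they extend to nearby ideal instantons. So each point of $\mathcal N_l\setminus\mathcal N'$ has an open neighbourhood $U\subset\mathcal N\setminus\mathcal N'$ and a continuous map $\tau_U:T_0|_U\to L^2\oplus T'$, of norm at most one, which spans the cokernels over $U\cap\mathcal N_l$.

The stratum has finite covering dimension. Hence this cover of $\mathcal N_l\setminus\mathcal N'$ has a refinement consisting of finitely many families, each made up of countably many disjoint open sets $O_j\subset U_j\cap\mathcal N_l$. Choose continuous functions $\beta_j:\mathcal N\to[0,1]$ which vanish outside $U_j$ and satisfy $\{\beta_j>0\}\cap\mathcal N_l=O_j$. Then $\sum_j2^{-j}\beta_j\tau_{U_j}$ is continuous on $\mathcal N$ and spans the cokernels over $\bigcup O_j$. Take the direct sum over all families and all $l$. If necessary, add copies of $T_0$ with the zero map to make $\rho$ positive. ∎

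The same proof works over $\mathcal N^t$ and over $\mathcal N^t\times[0,1]$.

Now let $M$ be good. For $l\ge1$ and $t=0,1$ we have
$$\dim_{\mathbb R}\mathcal N^t_l\le2d_0-2l-2,\qquad\dim_{\mathbb R}\mathcal N_l\le2d_0-2l-1.\tag{1}$$
Take a stabilization over $\mathcal N^t$ and put $u=d_0+\rho-1$. By (1), the part of $\mathbb P(\mathcal K)$ over the lower strata has dimension at most $2u-2$. So $H^{2u}(\mathbb P(\mathcal K))$ equals the compactly supported cohomology of the projective bundle over the top stratum, and we can integrate. At $t=0$ the components of $M^\circ$ are counted with their multiplicities. With $h=c_1(\mathcal O(1))$, define
$$I^t=\int_{\mathbb P(\mathcal K)}\frac{c(T)}{c(T')}\cdot\frac{\mu(\alpha)^d}{1-h}.$$

**2.7 Proposition.** *The numbers $I^0$ and $I^1$ do not depend on the stabilization, and both equal $q^H_{c_1,c_2}(\alpha)$.*

*Proof. Bordism.* Consider a stabilization over $\mathcal N^t\times[0,1]$ or over $\mathcal N$. By (1), the part of $\mathbb P(\mathcal K)$ over the lower strata has dimension at most $2u-1$. So the integrand lifts to a class with compact support over the top stratum. The two ends therefore give the same number, provided their fundamental classes are Borel–Moore homologous in the top stratum.

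For a product this is clear. In $\mathcal N_0$, the part with $0<t<1$ is an oriented manifold of dimension $2d_0+1$. Its Borel–Moore boundary at $t=0$ is a combination of the components of $M^\circ$. Each coefficient can be computed at a general point of the component, in a Kuranishi model $\psi_t:\mathbb C^{d_0+b}\to\mathbb C^b$. It is the local degree of $\psi_0$ on a transverse slice. The map $\psi_0$ can be taken holomorphic, defining the scheme structure of $M^\circ$ [DK, 6.4], [FM, Ch. IV]. So this degree is the multiplicity of the component.

*Independence.* Adding the same summand to $T$ and $T'$, with the identity map, changes nothing. Next add $T''$ to $T$ with the zero map. Then $\mathbb P(\mathcal K)\subset\mathbb P(\mathcal K\oplus T'')$ is the zero set of the tautological section of $T''(1)$. Hence for $i\ge0$ and $w\in H^{2(d_0-i)}(\mathcal N^t)$,
$$\int_{\mathbb P(\mathcal K)}h^{\rho-1+i}w=\sum_j\int_{\mathbb P(\mathcal K\oplus T'')}h^{\rho+\operatorname{rk}T''-1+i-j}c_j(T'')\,w .$$
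Since $\mathcal N^t$ has no cohomology above degree $2d_0$, this says that $I^t$ is unchanged. By these two operations we may assume that two given stabilizations have the same $T$ and $T'$. Join them linearly, apply 2.6 relative to the two ends, and use the bordism argument. As a stabilization exists over all of $\mathcal N$, we also get $I^0=I^1$.

*Identification.* At $t=1$ take $T'=0$ and let $R$ vanish on spinors, as 2.6 allows. The integrand, polarized in $\alpha$, becomes $\operatorname{Eu}(T(1))\,\mu(\Sigma_1)\cdots\mu(\Sigma_d)$. The tautological section of $T(1)$ vanishes exactly on $\bigcup_l\mathcal{MP}(c_2-l)\times S^lX$.

Put the surfaces $\Sigma_i$ in general position and localize by (b). A point of level $l$ in the common support lies on at least $d-2l$ of the divisors, whereas $\mathcal{MP}(c_2-l)$ has real dimension $2(d-3l)$. So $l=0$, and the integral is the count in 2.1. ∎

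### II.c A stabilization at the Hodge metric

We now work over $\mathcal N^0$, where $\mathcal D$ is a constant multiple of $\bar\partial+\bar\partial^*:\Omega^{0,0}\oplus\Omega^{0,2}\to\Omega^{0,1}$. Choose a locally free resolution $0\to\mathbb F^{-1}\to\mathbb F^0\to\mathbb E\to0$, with $\mathbb F^0=\pi^*\pi_*\mathbb E(\nu H)\otimes\mathcal O(-\nu H)$ and $\nu\gg0$.

**2.8 Lemma.** *Away from the singular points, the identification of $\mathcal F$ with $E_{\gamma(\mathcal F)}$ depends continuously on $\mathcal F\in M$ in the $C^\infty$ topology.*

*Proof.* Let $\mathcal F_i\to\mathcal F$. The maps $f_i:\mathbb F^0_i\to\mathcal F_i\to E_{\gamma(\mathcal F_i)}$ are tuples of holomorphic sections of $E_{\gamma(\mathcal F_i)}(\nu H)$. Apply 2.4 to the twisted operator. A subsequence of $f_i/\|f_i\|$ then converges to a nonzero holomorphic map, and by ellipticity it does so in $C^\infty$ away from the singular points.

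The limit kills $\mathbb F^{-1}$. By stability it induces a nonzero multiple of the inclusion $\mathcal F\to\mathcal F^{\vee\vee}$. Every $f_i$ respects the fixed determinant. So $\|f_i\|$ has a finite nonzero limit, and $f_i$ converges to the inclusion up to sign. ∎

Let $C_{\mathcal F}$ be the total Dolbeault complex of the resolution of $\mathcal F$, with $C^j$ completed in $L^2_{1-j}$ and differential $\partial$. These form a continuous family of Fredholm complexes over $M$ [Se], with cohomology $H^*(\mathcal F)$. Its index has the Chern classes of $R\pi_*\mathbb E$.

Projection gives a chain map $C_{\mathcal F}\to\Omega^{0,*}(\mathcal F^{\vee\vee})$. On forms which vanish near the singular points it has the section $\psi\mapsto(s\psi,-\bar\partial s\wedge\psi)$, where $s$ is the orthogonal splitting for a Hermitian metric on $\mathbb F^0$. This section is again a chain map.

Call a continuous family of forms *remote* if every $\mathbf a$ has a neighbourhood over which the forms vanish on a fixed neighbourhood of $\mathbf x$. By 2.8, remote families lift to continuous families in $C_{\mathcal F}$.

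**2.9 Lemma.** *There are odd bundles $T_1,T_2$ on $\mathcal N^0$, a map $\delta:T_1\to T_2$, and remote maps $\tau:T_1\to L^2\Omega^{0,1}$ and $\sigma:T_2\to L^2\Omega^{0,2}$ with $\bar\partial\tau=\sigma\delta$, such that for every $\mathcal F\in M$ the complex*
$$C^{-1}_{\mathcal F}\longrightarrow C^0_{\mathcal F}\oplus T_1\xrightarrow{\ d_0'\ }C^1_{\mathcal F}\oplus T_2\xrightarrow{\ d_1'\ }C^2_{\mathcal F},\tag{2}$$
$$d_0'(c,v)=(\partial c-\tau v,-\delta v),\qquad d_1'(c,w)=\partial c-\sigma w,$$
*has cohomology in degree zero only.*

*Proof.* Exactness in a given degree is an open condition on the compact space $M$. Local data can be multiplied by cut-off functions on $\mathcal N^0$ and combined by direct sum. So it suffices to construct first $\sigma$, and then $(\tau,\delta)$, near a single point $\mathbf a=\gamma(\mathcal F)$. Write $E=\mathcal F^{\vee\vee}$.

The group $H^2(\mathcal F)=H^2(E)$ is spanned by forms which vanish near $\mathbf x$, because such forms are dense. Extending them by (a) gives $\sigma$.

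With $\sigma$ fixed, choose a union $B$ of small coordinate balls around $\mathbf x$ on which $\sigma$ vanishes for all $\mathbf a'$ near $\mathbf a$. Let $\mathcal W$ be the Hilbert space of $\psi\in L^2\Omega^{0,1}(E)$ with $\psi|_B=0$ and $\bar\partial\psi\in L^2$. In the gauges (a) we have a norm continuous family
$$P_{\mathbf a'}:\mathcal W\oplus T_2\to L^2\Omega^{0,2}(E|_{X\setminus B}),\qquad(\psi,w)\mapsto\bar\partial_{\mathbf a'}\psi-\sigma_{\mathbf a'}w .$$

A form $\psi\in L^2_1\Omega^{0,1}(E)$ which is closed on $B$ equals $\bar\partial f$ there, with $f\in L^2_1(B)$ [FK]. Extending $f$ and subtracting $\bar\partial f$ moves $\psi$ into $\mathcal W$. This has two consequences.

First, $P_{\mathbf a}$ is onto, since every $(0,2)$-form in $L^2$ can be written as $\bar\partial\psi-\sigma w$ with $\psi\in L^2_1$. So the kernels of the $P_{\mathbf a'}$ form a Hilbert bundle near $\mathbf a$.

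Second, put $Z(\mathcal F)=\ker d_1'/\partial C^0_{\mathcal F}$, and define $Z(E)$ in the same way from $\Omega^{0,*}(E)$. These spaces are finite dimensional, and $\ker P_{\mathbf a}$ maps onto $Z(E)$. The kernel of $Z(\mathcal F)\to Z(E)$ is the image of the connecting map from $H^0(E/\mathcal F)$. It is represented by forms $\bar\partial(\beta f)$, where $f$ is a holomorphic section of $E$ near $\bar B$ and $\beta$ is a cut-off function equal to one on $B$. These forms also lie in $\ker P_{\mathbf a}$.

Thus finitely many elements of $\ker P_{\mathbf a}$ span $Z(\mathcal F)$. Their extensions to local sections of the kernel bundle give $(\tau,\delta)$. ∎

*Proof of 2.3.* The groups $H^0$ of (2) form an odd vector bundle $V$ on $M$, with
$$c(V)=c(R\pi_*\mathbb E)\,c(T_1)/c(T_2).$$
We may assume that it has positive rank.

Form the same complex with $\Omega^{0,*}(E_{\mathbf a})$ in place of $C_{\mathcal F}$, and call its zeroth cohomology $\mathcal K_{\mathbf a}$. The long exact sequence comparing the two complexes shows that the new one has no higher cohomology either. It also gives
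$$0\to V_{\mathcal F}\to\mathcal K_{\gamma(\mathcal F)}\to H^0(\mathcal F^{\vee\vee}/\mathcal F)\to0 .$$
Hence the operator $d_0'+d_1'^*$ of the new complex,
$$(f,\beta,v)\longmapsto(\bar\partial f+\bar\partial^*\beta-\tau v,\ -\delta v-\sigma^*\beta),$$
is onto with kernel $\mathcal K_{\mathbf a}$. It is a stabilization with $T=T_1$ and $T'=T_2$.

The map $V\to\mathcal K$ is continuous. Indeed, by 2.8 the images of a convergent sequence converge away from the singular points. Their norms are bounded, since otherwise 2.4 would give a normalized limit which is nonzero and vanishes off a finite set. By 2.4 again, they converge.

We obtain a continuous map $\mathbb P(V)\to\mathbb P(\mathcal K)$. It preserves $h$ and $\mu(\alpha)$, and it is a homeomorphism over the top stratum. Therefore
$$I^0=\int_{\mathbb P(V)}\frac{c(T_1)}{c(T_2)}\frac{\mu(\alpha)^d}{1-h}=\int_{[M]}\frac{c(T_1)}{c(T_2)\,c(V)}\,\mu(\alpha)^d=\int_{[M]}c(-R\pi_*\mathbb E)\,\mu(\alpha)^d .$$
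Now apply 2.7. ∎

## III. Wall crossing for pairs

In this chapter $\chi$ may have either sign. Let $P$ be the moduli scheme of pairs consisting of $\mathcal F\in M$ and a line in $H^0(\mathcal F)$. It carries a class $h=c_1(\mathcal O(1))$ and a virtual class of dimension $d$.

The linear system of an effective class $D\ge0$ has a virtual class of dimension $\frac12D(D-K)$. When this dimension is zero, the degree of the class is the Seiberg–Witten invariant $SW(D)$ of $\kappa=2D-K$. We shall assume:

(S) *If $D$ is effective, $2DH<c_1H$ and $D(D-K)\ne0$, then the virtual class of $|D|$ vanishes.*

This always holds for $p_g>0$ [M, Prop. 6.3.1].

Let $t$ now denote an equivariant parameter. On $X^{[n_1]}\times X^{[n_2]}\times X$, with universal ideals $\mathcal I_1$ and $\mathcal I_2$, put $\mathbb F_1=\mathcal I_1(D)$ and $\mathbb F_2=\mathcal I_2(c_1-D)\otimes e^{-t}$. Compute $\mu(\alpha)$ from $\mathbb F_1\oplus\mathbb F_2$, and set
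$$\Psi_D=\sum_{n_1,n_2}z^{n_1+n_2}\int_{X^{[n_1]}\times X^{[n_2]}}\frac{\operatorname{Eu}(\mathcal O(D)^{[n_1]})\;e^{\mu(\alpha)}}{\operatorname{Eu}\big(R\pi_*\mathbb F_2-R\mathcal Hom_\pi(\mathbb F_1,\mathbb F_2)-R\mathcal Hom_\pi(\mathbb F_2,\mathbb F_1)\big)} .$$
We quote two results.

**3.1 Theorem** (Mochizuki)**.** *Assume* (S)*. For $j\ge0$,*
$$\int_{[P]^{\rm vir}}h^je^{\mu(\alpha)}=\sum_DSW(D)\,\operatorname*{Res}_{t=0}\,(-t/2)^j\,[z^{c_2-\lambda D}]\,\Psi_D\,dt .$$
*The sum is over the effective classes $D$ with $2DH<c_1H$ and $D(D-K)=0$.*

This is the transition formula for Bradlow pairs (Theorem 1.1 in the arXiv version of [M]), summed from a small stability parameter to a large one, for which there are no semistable pairs. The virtual class of the rank one pairs is given in [M, §6.3]. Mochizuki's parameter is $-t/2$, and he integrates over the gerbe; the two factors of two cancel.

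**3.2 Theorem** ([GNY2, §§4, 7, 8])**.** *Suppose $D(D-K)=0$. Define $s=t+O(z)$ by $t=s-2z/s^2$. Put $y=z/s^3$ and $w=\chi_0+K^2+\frac12\lambda^2-\frac32\lambda\kappa$. Then*
$$\Psi_D=(-1)^{c_1D}\,s^w\,r^{K^2-\chi_0}\Big(\frac2{1+r}\Big)^{\lambda\kappa}\exp\Big(\frac{s^2y}2\,Q+\frac s2(\lambda-r\kappa)\Big).$$

The variables $a,\Lambda,\phi$ of [GNY2] are related to ours by
$$t=-2a,\qquad z=\frac{\Lambda^4}a,\qquad s=-\frac{\sqrt2\,\Lambda\sqrt{1-\phi^4}}\phi,\qquad r^2=\frac{1-3\phi^4}{1-\phi^4}.$$
Up to sign and normalization, their differential is $a^{\chi(\mathcal O(D))+\chi(\mathcal O(c_1-D))-1}\Lambda^{-(c_1-2D)^2-3\chi_0}\,\Psi_D\,da$. The theorem is an identity between universal series in the intersection numbers, obtained by reduction to toric surfaces, so $p_g$ plays no role in it. For $D=0$ and $\alpha=0$ it becomes Lehn's formula for the Segre numbers of Hilbert schemes.

**3.3 Proposition.** *Let $M$ be good, assume* (S)*, and suppose $c_1H>2KH$. For $0\le j\le d$,*
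$$\int_{[M]}c_{j+1-\chi}(-R\pi_*\mathbb E)\,\frac{\mu(\alpha)^{d-j}}{(d-j)!}=\sum_D\operatorname*{Res}_{y=0}\,\omega_D,$$
*where $D$ runs over the classes in 3.1 and*
$$\omega_D=(-1)^{c_1D}SW(D)\,\big(y-\tfrac12\big)^j\,r^{2+K^2-\chi_0}\Big(\frac2{1+r}\Big)^{\lambda\kappa}\Big\{e^{yQ/2+(\lambda-r\kappa)/2}\Big\}_{d-j}\frac{dy}{y^{c_2-\lambda D+1}} .$$

*Proof.* Stability and Serre duality give $H^2(\mathcal F)=0$ on $M$. So $R\pi_*\mathbb E$ is represented by a complex $V^0\to V^1$ of odd bundles, and $P\subset\mathbb P(V^0)$ is the zero scheme of a section of $V^1(1)$. The localized Euler class of this section is $[P]^{\rm vir}$, because the two obstruction theories have the same class in $K$-theory [Si]. Pushing $h^j\operatorname{Eu}(V^1(1))$ down to $M$ gives $c_{j+1-\chi}(V^1-V^0)$. So the left hand side is that of 3.1.

On the right, change the variable from $t$ to $s$. We have $dt=r^2ds$ and $-t/2=s(y-\frac12)$. By 3.2, the part of degree $d-j$ in $\alpha$ has the form $s^{w+d}f(y)\,ds$. Its coefficient of $z^i$ is $s^{w+d-3i}\,[y^i]f\,ds$. Finally, $w+d+1=3(c_2-\lambda D)$. ∎

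## IV. Bundles on Dolgachev surfaces

Let $F=pqk$ be a general fibre of $S$, and let $F_p=qk$ and $F_q=pk$ be the reduced multiple fibres. Then $K=(pq-p-q)k$ is an odd multiple of $k$. Multiples of $k$ are called *vertical*. Since the fibres are irreducible, an effective class $C$ with $Ck\le0$ is vertical.

An effective vertical class can be written as $lF+aF_p+bF_q$ with $l\ge0$, $0\le a<p$ and $0\le b<q$. Its cohomology has dimensions
$$h^0=l+1,\qquad h^1=l,\qquad h^2=0\tag{3}$$
[BP, 4.1]. In particular $h^0(2K)\le1$. If $2K$ is effective, its unique divisor is $(p-2)F_p+(q-2)F_q$.

Let $H$ be as in Theorem A. Every invertible subsheaf $\mathcal O(C)$ of a stable bundle with $c_2\le m$ then satisfies
$$Ck\le0.\tag{4}$$
Otherwise, after saturating, $2C-c_1$ would define a wall strictly separating $H$ from $k$.

**4.1 Proposition.** *For $c_1=K+2nk$ and $c_2=m$, the moduli space $M$ is good.*

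*Proof.* After a twist we may take $c_1=K$. It suffices to prove, for every $c\le m$, that $M^\circ(c)$ is empty if $c\le0$ and has dimension at most $4c-3$ otherwise. The bound holds at unobstructed bundles. An obstructed bundle $\mathcal E$ has a nonzero trace free map $\varphi:\mathcal E\to\mathcal E(K)$.

*Extensions.* Consider first the stable bundles which occur in a sequence
$$0\to\mathcal O(C)\to\mathcal E\to\mathcal I_Z(K-C)\to0,\qquad C\text{ vertical},\quad h^0(2C)>0.\tag{5}$$
There are finitely many such $C$, and $Z$ has length $c$. The extension group is dual to $H^1(\mathcal I_Z(2K-2C))$. Stability gives $h^2(2K-2C)=h^0(2C-K)=0$. So the extension group has dimension $c-1+h^0(\mathcal I_Z(2K-2C))$.

The last term is at most $h^0(2K)\le1$. For $c\ge1$ it vanishes outside a proper closed subset of $S^{[c]}$. Hence there are no such bundles for $c\le0$, and for $c\ge1$ they depend on at most $3c-2\le4c-3$ parameters.

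If $c\le1$, then $\chi(\mathcal E)>0$ and $h^2(\mathcal E)=h^0(\mathcal E)$, so $\mathcal E$ has a section. By (4), it occurs in (5). If $\det\varphi=0$, then $\varphi$ is nilpotent with some kernel $\mathcal O(C)$, and it induces a nonzero map $\mathcal I_Z(K-C)\to\mathcal O(C+K)$. Thus $2C$ is effective, and by (4) we are again in (5).

*The case $c\ge2$ and $\det\varphi\ne0$.* We use elementary modifications along fibres, as in [Fr]. Let $f$ be $F_p$ or $F_q$, and suppose that $\mathcal E|_f$ has a quotient line bundle of degree $-a<0$. The kernel $\mathcal E'$ of the map from $\mathcal E$ to this quotient has $c_2(\mathcal E')=c_2(\mathcal E)-a$. Since $Kf=0$, the map $\varphi$ respects the Harder–Narasimhan filtration on $f$, and so it preserves $\mathcal E'$.

Conversely, $\mathcal E(-f)$ is the kernel of a map from $\mathcal E'$ onto a line bundle of degree $a$ on $f$. Such quotients depend on $2a$ parameters, because the tangent space to the Quot scheme consists of the sections of a line bundle of degree $2a$ on an elliptic curve.

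Each modification has vertical determinant and satisfies (4). By Bogomolov's theorem it has $c_2\ge0$. So the process ends with a bundle $\mathcal E_0$ which is semistable on $F_p$ and $F_q$, and $\mathcal E$ is recovered from $\mathcal E_0$ with at most $2c$ parameters. Since $2c\le4c-3$, it remains to show that only countably many $\mathcal E_0$ occur.

Divide $\varphi$ by its divisor of zeros $B$ on $\mathcal E_0$. This gives $\varphi_0:\mathcal E_0\to\mathcal E_0(A)$, where $A=K-B$ is vertical and $2A$ is effective. Off $F_p\cup F_q$ the determinant of $\varphi_0$ does not vanish. On each of these two curves, $\varphi_0$ is a nonzero section of a semistable bundle of degree zero, and so has no zeros. A nonzero trace free $2\times2$ matrix has a cyclic vector. Hence $\mathcal E_0$ is the direct image of a line bundle on the spectral double cover $Y$ defined by $\det\varphi_0$. There are finitely many such covers.

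Finally, $H^1(\mathcal O_Y)=H^1(S,\mathcal O(-A))$. If $-A$ were effective, then $A=0$ and $K$ would be effective, which it is not. Moreover $h^2(-A)=h^0(2K-B)\le1$ and $\chi(-A)=1$. So $H^1(\mathcal O_Y)=0$, and $\operatorname{Pic}Y$ is countable. ∎

**4.2 Lemma.** *For fixed $n$, one can move $H$ within its chamber so that* (S) *holds. The classes in 3.1 are then the $D=ik$ with $i\in\Gamma=\mathbb Z_{\ge0}\,p+\mathbb Z_{\ge0}\,q$ and $2i<pq-p-q+2n$. Each has $SW(D)=1$.*

*Proof.* Replace $H$ by $H+NF$ with $N\gg0$. This stays in the chamber and does not change $c_1H$. An effective $D$ with $2DH<c_1H$ must then have $DF=0$. So it is vertical, and $D(D-K)=0$.

By (3), $|D|=\mathbb P^l$. Since $H^1(\mathcal O_S)=H^2(\mathcal O_S)=0$, the obstruction bundle is $H^1(\mathcal O(D))\otimes\mathcal O(1)=\mathcal O(1)^{\oplus l}$. Its Euler number is one. ∎

## V. Combinatorics

*Proof of Theorem A.* Here $\chi_0=1$, $\chi=2-m$ and $d=3m-2$. Let $\mathbb E$ be the universal sheaf for $c_1=K$. By 2.3 and 4.1,
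$$q_{S,m}(n)=\int_{[M]}c_{m-1}\big(-R\pi_*\mathbb E(nk)\big)\,\mu(\alpha)^{3m-2}.$$
By Riemann–Roch this is a polynomial in $n$. So is the asserted formula, and we may therefore assume $n\ge pq$.

Then 3.3 applies with $j=0$. We have $\lambda=2nk$ and $\kappa=\epsilon k$, where $\epsilon=2i-(pq-p-q)$ is odd. All intersection numbers of vertical classes vanish. By 4.2,
$$\frac{q_{S,m}(n)}{d!}=[y^m]\Big\{r\,e^{yQ/2+nk}\sum_{i\in\Gamma,\ \epsilon<2n}e^{-\epsilon rk/2}\Big\}_d .$$
The semigroup $\Gamma$ has generating function $(1-x^{pq})/\big((1-x^p)(1-x^q)\big)$, and it contains every integer greater than $pq-p-q$. So the terms with $\epsilon>2n$ form a full geometric series, and
$$\sum_{i\in\Gamma,\ \epsilon<2n}e^{-\epsilon v}=\frac{\sinh pqv}{2\sinh pv\,\sinh qv}-\frac{e^{-2nv}}{2\sinh v}.$$
Setting $v=rk/2$ gives the general formula.

Now let $m=2$, and write $G_{p,q}(v)=1+g_2v^2+g_4v^4+\cdots$. From $\log(\sinh v/v)=v^2/6-v^4/180+\cdots$ we get
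$$g_2=\frac{p^2q^2-p^2-q^2}6,\qquad g_4=\frac{g_2^2}2-\frac{p^4q^4-p^4-q^4}{180}.$$
For $p=q=1$ these are $-\frac16$ and $\frac7{360}$. The part of degree four of $e^{yQ/2}G_{p,q}(rk/2)$ is
$$\Phi_{p,q}=\tfrac18y^2Q^2+\tfrac18g_2\,y(1+4y)\,Qk^2+\tfrac1{16}g_4(1+4y)^2k^4 .$$
The parts of lower degree are at most linear in $y$, and $r-1=2y-2y^2+\cdots$. Hence only the terms linear in $n$ contribute, and
$$q_S(n)=24n\,[y^2]\big(\Phi_{p,q}+(r-1)\Phi_{1,1}\big)=n\Big(3Q^2+(12g_2-1)Qk^2+\big(24g_4+\tfrac{49}{120}\big)k^4\Big).$$
Substituting $g_2$ and $g_4$ gives the stated coefficients. ∎

**5.1 Corollary.** *For $n\ne0$, the invariant $q_S(n)$ detects whether $S$ is rational. If it is not, $q_S(n)$ determines $\{p,q\}$.*

*Proof.* By [BP, 3.1] the polynomial is a diffeomorphism invariant up to sign. The sign is fixed by $a(n)=3n$. Since $b(n)\neq0$, the polynomial determines $\pm k$, and hence $b(n)$ and $c(n)$.

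Now $b(n)/n=2(p^2-1)(q^2-1)-3$, and the product vanishes exactly in the rational case. Otherwise $c(n)$ supplies a second, independent linear equation for $p^2q^2$ and $p^2+q^2$. ∎

**5.2 Remark.** For $p=q=1$ the value $c(n)=21n$ is stated without proof in [BP]. With the symmetrization convention used there and here, the value is $7n/8=21n/4!$.

This can be checked directly for $n=1$. The pairs are the nonsplit extensions of $\mathcal I_Z(F)$ by $\mathcal O$, and they are parametrized by $S^{[2]}$. In the notation of [BP, 4.9], $\mu(A)=\mathfrak A-\frac14(AF)\mathfrak T$. The intersection numbers $\mathfrak A^{4-i}\mathfrak T^i$ are $3Q^2$, $0$, $-8Q$, $-8k$ and $8(c_2(S)-K^2)=96$; the last appears there with the opposite sign. They give $\mu(A)^4=3Q^2-3Qk^2+\frac78k^4$.

## VI. Surfaces with positive geometric genus

Let $p_g(X)>0$. There are finitely many basic classes, and $SW(K-D)=(-1)^{\chi_0}SW(D)$. Moreover $X$ has superconformal simple type ([MMP], [GNY2, §2]). This means that
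$$\sum_D(-1)^{KD}SW(D)\,e^{D\beta}\tag{6}$$
vanishes to order at least $\chi_0-K^2-3$ at $\beta=0$.

**6.1 Proposition.** *The formula of Theorem B holds whenever $M$ is good.*

*Proof.* We remove the condition on $c_1H$ from 3.3 by moving the residue, a device taken from [GNY2]. For $j\ge0$ let $\omega=\sum\omega_D$, summed over all basic classes. Since $y=(r^2-1)/4$, this is a rational form in $r$, with poles at most at $0$, $\pm1$ and $\infty$.

The substitution $r\mapsto-r$ exchanges $\omega_D$ and $\omega_{K-D}$. This follows from $2/(1-r)=-(1+r)/(2y)$, from the symmetry of $SW$, and from $\lambda\kappa\equiv c_1K-K^2\pmod 2$. So the residues at $r=\pm1$ agree.

Near $r=0$, the factors depending on $D$ add up to (6) with $\beta=-2\operatorname{artanh}(r)\,\lambda-r\alpha$. The remaining factor is $r^{3+K^2-\chi_0}dr$ times a holomorphic function. So $\omega$ is regular at $r=0$, and
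$$\operatorname*{Res}_{r=1}\omega=-\tfrac12\operatorname*{Res}_{r=\infty}\omega.\tag{7}$$

Now twist all sheaves by $\mathcal O(\nu H)$, and let $j$ vary so that $i=j+1-\chi$ stays fixed, with $j=0$ at $\nu=0$. Then $\Delta$, $d-j$ and the signs $(-1)^{c_1D}$ are unchanged. The left hand side of 3.3 is a polynomial in $\nu$.

The right hand side of (7) is a polynomial in $\nu$ as well. Indeed, with $n_D=c_2-\lambda D$,
$$y^{-n_D}\big(y-\tfrac12\big)^j\Big(\frac2{1+r}\Big)^{\lambda\kappa}=\Big(\frac r2\Big)^{2i-2+4\chi_0-K^2-\Delta}(1-r^{-2})^{-n_D}(1-3r^{-2})^j(1+r^{-1})^{-\lambda\kappa}.$$
The first exponent on the right is constant, and the other three are polynomials in $\nu$.

By 3.3 and (7), the two polynomials agree for $\nu\gg0$. Hence they agree at $\nu=0$. There (7) and 2.3 give the formula. ∎

The other values of $c_2$ are reached by blowing up. Let $\hat X$ be the blow-up of $X$ at a point, with exceptional class $L$. The following argument is modelled on the connected sum formulas of Pidstrigach [Pi, §1].

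**6.2 Lemma.** *There is a number $\varepsilon$, independent of $X$, $c_1$ and $c_2$, such that*
$$q_{\hat X,c_1,c_2+1}(\Sigma_1,\dots,\Sigma_d,L,L,L)=\varepsilon\,q_{X,c_1,c_2}(\Sigma_1,\dots,\Sigma_d).$$

*Proof.* Shrink the neck of $X\#\overline{\mathbb{CP}}{}^2$, using generic data on $X$ and a metric close to the Fubini–Study metric on the other summand. Represent $L$ by three lines in general position. Define their divisors by the determinant of the Dirac operator on each line. The trivial connection lies on none of these divisors.

Take a sequence of possibly ideal pairs which satisfy all $d+3$ conditions, with neck size tending to zero. By [Pi, Lemma 1.1], the limit on $X$ has a nonzero harmonic spinor. At least one unit of charge goes to $\overline{\mathbb{CP}}{}^2$. Suppose that $l$ further units are lost from $X$. Then the limit lies in $\mathcal{MP}(c_2-l)$ and on at least $d-2l$ divisors, which forces $l=0$. So the limit on $X$ is one of the finitely many points $a$ counted by $q_X$. In particular $\ker\mathcal D_a$ is a line.

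The remaining unit of charge cannot bubble off, since a single point misses one of the three lines. For the same reason, the three divisors meet in a compact subset $Y$ of the framed moduli space of charge one on $\overline{\mathbb{CP}}{}^2$. Let $U'$ be a relatively compact neighbourhood of $Y$. Over $U'$ the instantons are unobstructed, and the Dirac operator has index $-1$ and no kernel [Pi, Lemma 1.2]. Its cokernels form a line bundle $\Xi$.

By the gluing theorem [DK, 7.2], for a small neck the instantons near these limits are parametrized by $U_a\times U'$, where $U_a$ is a neighbourhood of $a$. The Dirac equation reduces there to the vanishing of a section of $\operatorname{coker}\mathcal D_a\oplus\Xi$ [Pi, Lemma 1.3]. As the neck shrinks, the first component tends to the corresponding section on $U_a$, and the second tends to zero. The sections defining the $d+3$ divisors tend to those on the two factors.

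So the full system of equations is uniformly close to a product system with compact zero set $\{a\}\times Y$. Its localized Euler number is the sign of $a$ times the number $\varepsilon$ obtained by evaluating $c_1(\Xi)$ on the localized intersection of the three divisors in $U'$. This number does not involve $X$. ∎

*Proof of Theorem B.* The basic classes of $\hat X$ are given by $D$ and $D+L$, both with invariant $SW(D)$. Evaluate the right hand side of Theorem B for $(\hat X,c_1,c_2+1)$ at $\alpha+uL$. The effect is to multiply the series for $X$ by
$$y^{-1}e^{u/2-yu^2/2}\Big(\cosh\frac{ru}2-\frac1r\sinh\frac{ru}2\Big)=y^{-1}+\frac{u^3}{3!}+O(u^4).$$
So the right hand side satisfies the relation of 6.2 with constant one.

Now take for $X$ a K3 surface, with $c_2$ so large that 6.1 applies to both $X$ and $\hat X$. Then
$$\frac{q_X}{d!}=\frac{(Q/2)^{c_2}}{c_2!}\cdot\frac{(c_1/2)^{d-2c_2}}{(d-2c_2)!}\ne0,$$
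and therefore $\varepsilon=1$.

For general $X$, choose an ample $H$ with $c_1H$ odd. Blow up $N$ points, and take a polarization close to the pull-back of $H$; it lies on no wall. For $N$ large, the moduli spaces on the blow-up with second Chern classes $c_2+N$ and $c_2-1+N$ have the expected dimension ([GNY1, §1.1 and Appendix], [GNY2, §2.2]). So the first of them is good, and 6.1 applies to it. Both sides of Theorem B satisfy the relation of 6.2 with constant one. Applying it $N$ times gives the formula on $X$. ∎
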